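\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\poly}{poly}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{Dynamic Matroids: A Short Deterministic Proof\\ for Base Packing and Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study matroids whose ground set changes by insertions and deletions, and which are accessed through a rank oracle. De Vos \textcircled{r} Grilnberger showed how to maintain $(1\pm\eps)$-approximations of the base packing number $\Phi$ and the base covering number $\beta$. The query bounds of their deterministic algorithms grow with $\Phi$ and $\beta$. For covering, they also achieve $\poly(\log n,\eps^{-1})$ queries per update against an oblivious adversary.

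We give a short, self-contained proof of all these results using one deterministic algorithm. It takes $O(K\eps^{-4}\log^3 n)$ worst-case rank-queries per update when the number to be estimated is at most $K$, and $O(\eps^{-6}\log^5 n)$ without any such bound. The second guarantee answers two of their open questions.

The algorithm distributes numbered copies of the elements over independent sets and maintains a single spanning invariant. The proof uses no ideal loads, min-max theorems, amortized bounds, or sampling.
\end{abstract}

\section{Introduction}
Packing disjoint bases into a matroid and covering a matroid by few bases are the abstract forms of spanning tree packing and arboricity. De Vos \textcircled{r} Grilnberger~\cite{dVG26} gave the first algorithms for these problems in a matroid that changes over time. The purpose of this paper is to prove their three main theorems by a simpler route. We begin by fixing the setting.

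\paragraph{Matroids.}
Let $\M$ be a matroid with ground set $E$ and rank function $\rk$, and write $r:=\rk(E)$. A \emph{base} is an independent set of size $r$. A \emph{rank-query} returns $\rk(A)$ for a set $A\subseteq E$ of our choice.

\paragraph{Dynamic Matroids.}
We work in the model of~\cite{dVG26}. An update inserts or deletes one element, and leaves the rank of every set avoiding that element unchanged. Only elements that are currently present may be queried. The cost of an update is the number of rank-queries it makes. The matroid starts empty (any other initial matroid can be loaded by insertions) and never has more than $n\ge2$ elements.

\paragraph{Packing and Covering.}
The \emph{fractional packing number} and the \emph{fractional covering number} are
\[
\Phi:=\min_{\substack{A\subseteq E\\ \rk(E\setminus A)<r}}\frac{|A|}{r-\rk(E\setminus A)}
\qquad\text{and}\qquad
\beta:=\max_{\emptyset\ne A\subseteq E}\frac{|A|}{\rk(A)}.
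\]
A loop is recognized by one query when it arrives. It has no effect on $\Phi$, and $\beta=\infty$ as long as it is present. We therefore set loops aside and treat $\M$ as loopless. Estimates are needed only when $E\neq\emptyset$, and then $1\le\Phi,\beta\le n$.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1/2)$ and $K\ge1$, and let $\M$ be a dynamic matroid with at most $n$ elements at any time. A deterministic algorithm maintains numbers $\widetilde\Phi$ and $\widetilde\beta$ such that
\[
(1-\eps)\Phi\le\widetilde\Phi\le\Phi\quad\text{whenever }\Phi\le K,
\qquad
\beta\le\widetilde\beta\le(1+\eps)\beta\quad\text{whenever }\beta\le K.
\]
It uses $O\big(\eps^{-4}\log^3n\cdot\min\{K,\ \eps^{-2}\log^2n\}\big)$ worst-case rank-queries per update.
\end{theorem}

Suppose that $\Phi_{\max}$ and $\beta_{\max}$ are upper bounds on $\Phi$ and $\beta$. The three main theorems of~\cite{dVG26} follow from the choices $K=\Phi_{\max}$, $K=\beta_{\max}$, and $K=n$; see Table~\ref{tab}. The same choices imply the improved query bounds for covering due to Arkhipov and Kolmogorov~\cite{AK25}.

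\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{@{}llll@{}}
\toprule
 & \cite{dVG26} & \cite{AK25} & Theorem~\ref{thm:main}\\
\midrule
Packing, $\Phi\le\Phi_{\max}$ & $\Phi_{\max}^2\eps^{-4}\log^3n$, or & -- & $\Phi_{\max}\eps^{-4}\log^3n$\\
 & $\Phi_{\max}\eps^{-4}\log^3n$ amortized & & \\
Covering, $\beta\le\beta_{\max}$ & $\beta_{\max}^2\eps^{-4}\log^3n$ & $(\beta_{\max}^2\eps^{-2}+\beta_{\max}\eps^{-4})\log^3n$ & $\beta_{\max}\eps^{-4}\log^3n$\\
Covering, any $\beta$ & $\eps^{-8}\log^6n$ randomized & $\eps^{-6}\log^6n$ randomized & $\eps^{-6}\log^5n$\\
Packing, any $\Phi$ & -- & -- & $\eps^{-6}\log^5n$\\
\bottomrule
\end{tabular}
\caption{Rank-queries per update, up to constant factors. Unmarked bounds are deterministic and worst-case. The randomized ones assume an oblivious adversary.}\label{tab}
\end{table}

The case $K=n$ also answers two questions raised in~\cite{dVG26}: whether packing can be maintained at a cost independent of $\Phi$, and whether the polylogarithmic bound for covering can be achieved against an adaptive adversary.

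\paragraph{Packing and Covering in the Graphic Matroid.}
For graphs, Thorup~\cite{Tho07} maintains greedy tree-packings, and de Vos and Christiansen~\cite{dVC25} use them to approximate the arboricity in polylogarithmic update time. Theorem~\ref{thm:main}, like the theorems it reproves, counts queries. We make no claim about update time in a particular class of matroids.

\subsection{Technical Overview}
The proof in~\cite{dVG26} defines ideal loads recursively, relates their extreme values to $\Phi$ and $\beta$, and shows that the loads of a greedy base collection converge to them. It then bounds how changes of load propagate through the collection. Two further arguments reduce the cost: deferred updates for packing, and random sampling for covering. The proof in~\cite{AK25} keeps the greedy collection and the sampling, and adds a filter that omits heavily loaded elements.

We replace these steps by one object, which we compare directly with the definitions of $\Phi$ and $\beta$. In particular, we neither use nor reprove the structural results on ideal loads.

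\subsubsection{Stable Collections}
Throughout, we set
\begin{equation}\label{eq:m}
\delta:=\eps/6,\qquad m:=\lceil\delta^{-2}\ln(2n)\rceil,
\qquad\text{so that}\quad 2n\le e^{\delta^2m}\quad\text{and}\quad \delta m\ge1/\delta>12.
\end{equation}
Replace every element by $m$ parallel \emph{copies}, with \emph{levels} $0,\dots,m-1$. The rank of a set of copies is the rank of the underlying set of elements, so it costs one query. Let $\lev(x)$ be the level of the copy $x$, and let $B^{\le j}$ be the set of copies in $B$ of level at most $j$. We say that $B$ \emph{dominates} $x$ if $B^{\le\lev(x)}$ spans $x$. The level of a copy plays the role of a load, but it never changes.

\begin{definition}\label{def:stable}
A \emph{collection of width $\Delta$} consists of $k:=3m\Delta$ disjoint independent sets of copies $B_0,\dots,B_{k-1}$, called \emph{rows}. Each copy that lies in no row is marked as \emph{waiting} or \emph{rejected}. For $1\le b\le3m$, the rows $B_{(b-1)\Delta},\dots,B_{b\Delta-1}$ form \emph{block} $b$. For $0\le b\le 3m$, let $R_b$ consist of the rejected copies and the copies in blocks $b+1,\dots,3m$. The collection is \emph{stable} if
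\begin{itemize}
\item[(S1)] every row of block $b$ dominates every copy in $R_b$, and
\item[(S2)] fewer than $\Delta$ copies are waiting.
\end{itemize}
\end{definition}

For $\Delta=1$, this is a greedy base collection in which an element is dropped once its load reaches $m$. For larger $\Delta$, the point is that rows of the same block impose no condition on each other.

\subsubsection{Structural Results}
A collection $\B$ provides the estimates
\[
\Phi_\B:=\frac{\#\{\text{rows of size }r\}}{m},\qquad
\beta_\B:=\frac{\#\{\text{non-empty rows}\}+\#\{\text{copies in no row}\}}{m}.
\]
Each estimate errs on one side only, and is accurate when the width is right.

\begin{lemma}\label{lem:pack}
Every stable collection $\B$ of width $\Delta$ satisfies $\Phi_\B\le\Phi$. If $\Delta\le\Phi<2\Delta$, then also $\Phi_\B\ge(1-\eps)\Phi$.
\end{lemma}

\begin{lemma}\label{lem:cover}
Every stable collection $\B$ of width $\Delta$ satisfies $\beta_\B\ge\beta$. If $\Delta\le\beta<2\Delta$, then also $\beta_\B\le(1+\eps)\beta$.
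\end{lemma}

\subsubsection{Dynamic Packing and Covering}
A copy that leaves a row is replaced from a later block, so a chain of replacements has length at most $3m$. A copy that enters a row evicts a copy of higher level, so a chain of evictions has length at most $m$. Neither length depends on $\Delta$. What remains expensive is to try a new copy against all $k$ rows. But (S2) allows new copies to wait, and one query tests many waiting copies at once.

\begin{lemma}\label{lem:dyn}
For every integer $\Delta\ge1$, a stable collection of width $\Delta$ can be maintained deterministically with $O(m^2\min\{\Delta,m\}\log n)$ worst-case rank-queries per update.
\end{lemma}

\subsubsection*{Related Work}
The closest works are~\cite{dVG26} and~\cite{AK25}. Having only $m$ copies per element serves the same purpose as the filter of~\cite{AK25}, where one collection is also kept for each power of two. Lemma~\ref{lem:exchange} is the usual exchange rule for minimum weight bases, which~\cite{dVG26} uses as well, and its binary searches are those of~\cite{CLSSW19,Ngu19}. The exponential weights in Section~\ref{sec:struct} come from the multiplicative weights method~\cite{PST95,You95}, on which Thorup's analysis~\cite{Tho07} also rests.

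Domination is the notion behind Fleiner's stable matchings in matroids~\cite{Fle03}, which Huang and Kobayashi~\cite{HK26} recently applied to matroid intersection. An ordering of bases by level-wise spanning, similar to (S1) for $\Delta=1$, appears in Quanrud's static push-relabel algorithm~\cite{Qua24}. Duplicated edges and round-robin scans are used for dynamic graph orientations~\cite{SW20,CCH24}. To our knowledge, the relaxation to blocks and the resulting algorithm are new.

\subsection{Organization}
Section~\ref{sec:row} explains how to update one row. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from the three lemmas above. Lemmas~\ref{lem:pack} and~\ref{lem:cover} are proved in Section~\ref{sec:struct}, and Lemma~\ref{lem:dyn} in Section~\ref{sec:dyn}.

\section{Maintaining a Single Row}\label{sec:row}

\paragraph{Preliminaries.}
A set $S$ \emph{spans} $x$ if $\rk(S+x)=\rk(S)$. We need only textbook facts~\cite{Oxl11}. Spanning is transitive. If an independent set $B$ spans $x$, then $B$ has a unique minimal subset that spans $x$. For $x\notin B$, this subset together with $x$ is the unique circuit of $B+x$, and deleting any member of that circuit from $B+x$ leaves an independent set.

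\paragraph{Binary Search.}
Given sets of copies $S$ and $D$, we can find a lowest-level copy in $D$ that $S$ does not span, or learn that none exists, with $O(\log n)$ queries. To do so, keep only the lowest copy in $D$ of each element, and sort these at most $n$ copies by level. Then search for the shortest prefix $P$ with $\rk(S\cup P)>\rk(S)$, and return its last entry.

\begin{lemma}\label{lem:exchange}
Let $B$ be an independent set of copies.
\begin{itemize}
\item[(a)] Suppose that $B$ does not dominate $x$. If $B+x$ is independent, let $B':=B+x$. Otherwise, let $z$ be a highest-level copy in the circuit of $B+x$; then $\lev(z)>\lev(x)$, and we let $B':=B+x-z$. In both cases $B'$ is independent and dominates every copy that $B$ dominates.
\item[(b)] Suppose that $B$ dominates all of $D$, and let $x\in B$. If $B-x$ spans $D$, let $B':=B-x$. Otherwise, let $y$ be a lowest-level copy in $D$ not spanned by $B-x$, and let $B':=B-x+y$. In both cases $B'$ is independent and dominates all of $D$.
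\end{itemize}
The set $B'$ can be found with $O(\log n)$ queries. In (b), only subsets of $(B-x)\cup D$ are queried.
\end{lemma}

\begin{proof}
In all cases $B'$ is independent by construction.

(a) Only the case with a circuit needs an argument. If no copy on the circuit had level above $\lev(x)$, then $B$ would dominate $x$. Hence $\lev(z)>\lev(x)$. The rest of the circuit lies in $B'$, so $B'$ dominates $z$. Therefore $(B')^{\le j}$ spans $B^{\le j}$ for every $j$. To find $z$, sort $B$ by level and use binary search to get the last entry of the shortest prefix that spans $x$.

(b) Let $u\in D$ have level $j$. If $B-x$ spans $u$, then the minimal subset of $B$ spanning $u$ lies in both $B^{\le j}$ and $B-x$, so $B'$ dominates $u$. Otherwise $y$ exists and $\lev(y)\le j$. Then $B^{\le j}$ spans $y$ and $B-x$ does not, so $x\in B^{\le j}$. Thus $(B')^{\le j}=B^{\le j}-x+y$ is an independent set of size $|B^{\le j}|$ that is spanned by $B^{\le j}$. The two sets have the same span, so $B'$ dominates $u$. We find $y$ by the binary search above.
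\end{proof}

\section{Dynamic Packing and Covering}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Phi,\beta\le n$, we may assume $K\le n$. For each power of two $\Delta$ with $1\le\Delta\le K$, maintain a stable collection $\B$ of width $\Delta$ by Lemma~\ref{lem:dyn}. After every update, query $r$ and report
\[
\widetilde\Phi:=\max_\B\Phi_\B\qquad\text{and}\qquad\widetilde\beta:=\min_\B\beta_\B .
\]
Every number in $[1,K]$ lies in $[\Delta,2\Delta)$ for one of the widths, so Lemmas~\ref{lem:pack} and~\ref{lem:cover} give the stated accuracy. Summing over the widths, an update takes $O(m^2\log n\cdot\min\{K,m\log n\})$ queries. As $m=O(\eps^{-2}\log n)$, this is the claimed bound.
\end{proof}

\section{Packing, Covering, and Stable Collections}\label{sec:struct}
In this section, $\B$ is a fixed stable collection of width $\Delta$, and sums over $j$ range over the levels $0,\dots,m-1$. For a weight function $w$, we write $w(S):=\sum_{x\in S}w(x)$. We use that $e^{t-t^2}\le1+t\le e^t$ and $1-t\ge e^{-t-t^2}$ for $0\le t\le1/2$.

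\subsection{Base Packing}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
Let $A\subseteq E$. A row of size $r$ contains at least $r-\rk(E\setminus A)$ of the $m|A|$ copies of elements of $A$. The rows are disjoint, so $\Phi_\B\cdot(r-\rk(E\setminus A))\le|A|$. Hence $\Phi_\B\le\Phi$.

Now let $\Delta\le\Phi<2\Delta$. Put $q:=1+\delta$ and $w(x):=q^{\lev(x)}$, and let $W_b$ be $n$ plus $\delta$ times the total weight in blocks $1,\dots,b$. For a row $B$, put $d_j:=r-|B^{\le j}|$ and
\[
v(B):=w(B)+(r-|B|)\,q^m=r+\delta\sum_j q^jd_j .
\]
So $v(B)$ is the weight of $B$ after padding it to size $r$ with dummy copies of level $m$. The second expression follows from $q^l=1+\delta\sum_{j<l}q^j$, since $d_j$ counts the members of the padded row with level above $j$. In particular, $d_j\ge1$ implies $v(B)\ge q^j$.

Let $B$ be a row that maximizes $v$ in block $b$, and write $v_b:=v(B)$. Let $c_j$ be the number of level-$j$ copies in blocks $1,\dots,b$, and let $u_j$ be the number of waiting level-$j$ copies. All other level-$j$ copies are in $R_b$. By (S1), $B^{\le j}$ thus spans all but at most $c_j+u_j$ elements, and the definition of $\Phi$ gives $\Phi d_j\le c_j+u_j$. It follows that
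\[
\Phi q^jd_j\le q^jc_j+u_jv_b ,
\]
as this is trivial for $d_j=0$, and otherwise $q^j\le v_b$. We sum over $j$, using $\Phi r\le|E|\le n$ and $\sum_ju_j<\Delta\le\Phi$, to get the first of the two inequalities
\[
\Phi v_b\le W_b+\delta\Phi v_b,\qquad\qquad W_b\le W_{b-1}+\delta\Delta v_b .
\]
The second holds because block $b$ has $\Delta$ rows, each of weight at most $v_b$. Since $\Delta\le\Phi$, together they give
\[
v_b\le\frac{W_{b-1}}{(1-2\delta)\Phi}\le2W_{b-1}
\qquad\text{and}\qquad
W_b\le W_{b-1}\exp\Big(\frac{\delta\Delta}{(1-2\delta)\Phi}\Big).
\]

Consider a row $B_i$ with $i<(1-2\delta)^2m\Phi$, and let $b$ be its block, so that $(b-1)\Delta\le i$. By $W_0=n$ and~\eqref{eq:m},
\[
v(B_i)\le2n\exp\Big(\frac{\delta i}{(1-2\delta)\Phi}\Big)<e^{\delta^2m+\delta(1-2\delta)m}=e^{(\delta-\delta^2)m}\le q^m .
\]
Hence $|B_i|=r$. There are $k>m\Phi$ rows in total, so $\Phi_\B\ge(1-2\delta)^2\Phi\ge(1-\eps)\Phi$.
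\end{proof}

\subsection{Base Covering}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
The non-empty rows, together with one singleton for each copy in no row, partition the copies into $m\beta_\B$ independent sets. For $A\subseteq E$, each of these sets contains at most $\rk(A)$ of the $m|A|$ copies of elements of $A$. Hence $\beta_\B\ge\beta$.

Now let $\Delta\le\beta<2\Delta$, and put $w(x):=(1-\delta)^{\lev(x)}$. Let $B$ be a row of block $b$. The level-$j$ copies in $R_b$ belong to distinct elements, and $B^{\le j}$ spans them by (S1). By the definition of $\beta$, there are at most $\beta|B^{\le j}|$ of them. Therefore
\[
w(R_b)\le\beta\sum_j(1-\delta)^j|B^{\le j}|
=\beta\sum_{x\in B}\ \sum_{j\ge\lev(x)}(1-\delta)^j\le\frac{\beta}{\delta}\,w(B).
\]
The set $R_{b-1}$ is the disjoint union of $R_b$ and the $\Delta$ rows of block $b$. As $\Delta\le\beta$, we obtain
\[
w(R_{b-1})\ge(1+\delta\Delta/\beta)\,w(R_b)\ge e^{\delta(1-\delta)\Delta/\beta}\,w(R_b).
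\]
Moreover, $w(R_0)\le n/\delta\le e^{\delta^2m}/\delta$, and every copy weighs at least $(1-\delta)^m\ge e^{-(\delta+\delta^2)m}$. Thus
\[
|R_b|\le\delta^{-1}\exp\big(\delta(1+2\delta)m-\delta(1-\delta)b\Delta/\beta\big).
\]

Take $b:=\lceil(1+4\delta)m\beta/\Delta\rceil$, which is at most $3m$. Since $(1-\delta)(1+4\delta)\ge1+2\delta$, we have $|R_b|\le1/\delta$. Each set of the partition is a row in the first $b$ blocks, or contains a copy from $R_b$, or is a waiting singleton. By (S2) and~\eqref{eq:m},
\[
m\beta_\B\le b\Delta+1/\delta+\Delta\le(1+4\delta)m\beta+2\beta+1/\delta\le(1+6\delta)m\beta=(1+\eps)m\beta .\qedhere
\]
\end{proof}

\section{Dynamic Stable Collection}\label{sec:dyn}
It remains to prove Lemma~\ref{lem:dyn}.

\paragraph{Algorithm.}
Every copy $x$ has a \emph{position} $p(x)\in\{0,\dots,k\}$. Whenever a copy enters a row, its position is set to the index of the first row of that block. A copy in no row is rejected if its position is $k$, and waiting otherwise. We maintain the invariant
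\begin{equation}\label{eq:inv}
B_i\text{ dominates every copy }x\text{ with }p(x)>i,\qquad\text{for all }0\le i<k.
\end{equation}
This implies (S1), because the copies in $R_b$ have position at least $b\Delta$.

We also keep a \emph{cursor}, which runs cyclically through the $mk$ pairs $(j,i)$ with $0\le j<m$ and $0\le i<k$, in lexicographic order. It keeps its place between updates. There are two procedures.

\begin{description}
\item[\normalfont\textsc{Remove}$(i,x)$.] Apply Lemma~\ref{lem:exchange}(b) to $B_i$, the copy $x\in B_i$, and $D=\{y:p(y)>i\}$. If this brings in a copy $y$ from another row $B_{i'}$, call \textsc{Remove}$(i',y)$.
\item[\normalfont\textsc{Step}.] Let the cursor be $(j,i)$, and let $X$ be the set of waiting copies with level $j$ and position $i$. Search for a copy $x\in X$ that $B_i^{\le j}$ does not span.
\begin{itemize}
\item \emph{Placement.} If there is one, put it into $B_i$ by Lemma~\ref{lem:exchange}(a). An evicted copy $z$ keeps its position, and so becomes waiting.
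\item \emph{Advance.} If there is none, give all copies in $X$ position $i+1$, and move the cursor to the next pair.
\end{itemize}
\end{description}

To insert an element, we create its $m$ copies as waiting copies with position $0$. To delete an element, we discard its copies in order of non-increasing position, calling \textsc{Remove}$(i,x)$ for each copy $x$ that lies in a row $B_i$. After either kind of update, we call \textsc{Step} exactly $\lceil3mk/h\rceil$ times, where $h:=\lceil\Delta/m\rceil\le\Delta$.

\begin{proof}[Proof of Lemma~\ref{lem:dyn}]
\emph{The invariant.} New copies have position $0$, so~\eqref{eq:inv} asks nothing of them. Positions increase only in an advance, which has just verified the required domination. Rows change only through Lemma~\ref{lem:exchange}, which preserves independence and~\eqref{eq:inv}.

During a deletion, we apply that lemma in the matroid before the update, so we must check that the deleted element is never queried. When its copy $x\in B_i$ is handled, \textsc{Remove}$(i,x)$ and its recursive calls query and move only members of $B_i-x$ and copies of position greater than $i$. The independent set $B_i$ contains no second copy of the element, and its copies of position greater than $i\ge p(x)$ have already been discarded.

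\medskip
\emph{The number of queries.} Each recursive call of \textsc{Remove} goes to a strictly later block. A deletion therefore applies Lemma~\ref{lem:exchange}(b) at most $m\cdot3m$ times. The number of steps per update is $\lceil9m^2\Delta/h\rceil=O(m^2\min\{\Delta,m\})$. Each of these operations takes $O(\log n)$ queries.

\medskip
\emph{The number of waiting copies.} Give each new copy a token. When a placement of $x$ evicts $z$, pass the token of $x$ to $z$. When the holder of a token stops waiting in any other way, destroy the token. \textsc{Remove} never makes a copy waiting, so every waiting copy holds exactly one token. By Lemma~\ref{lem:exchange}(a), a token is always passed to a higher level. Hence it takes part in at most $m$ placements.

A \emph{sweep} is a period in which the cursor starts at $(0,0)$ and makes $mk$ advances. Every token present at the start of a sweep is destroyed by its end. Indeed, the pair (level, position) of its holder never falls lexicographically behind the cursor: a placement raises the level, a deletion can only destroy the token, and an advance from $(j,i)$ moves all tokens at $(j,i)$ to $(j,i+1)$, destroying them if $i+1=k$.

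We show by induction on $t$ that the tokens created by update $t$ are gone once update $t+h-1$ has been processed. Consider the processing of the $h$ updates $t,\dots,t+h-1$. By induction, every token present in this period was created by one of the updates $t-h+1,\dots,t+h-1$. So there are at most $2hm$ such tokens, and at most $2hm^2\le mk$ placements. The period has at least $3mk$ steps, so at least $2mk$ of them are advances. These include a whole sweep, which destroys the tokens of update $t$.

Consequently, after any update, all remaining tokens stem from the last $h-1$ updates. At most $(h-1)m<\Delta$ copies are waiting, which is (S2).
\end{proof}

\end{document}
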